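\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\di}{{\mathrm d}}
\newcommand{\ta}{{\mathrm T}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Vol}{{\mathrm{Vol}}}
\newcommand{\area}{{\mathrm{area}}}
\newcommand{\avg}{{\mathrm{avg}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fh}{{\mathfrak h}}

\title{On a short proof of the systolic-diastolic inequality\\ for magnetic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the systolic-diastolic inequality of Benedetti and Kang for closed magnetic geodesics on an oriented closed surface. A single explicit averaging construction handles both perturbations of Zoll functions and large functions, and it requires control of only one derivative.
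\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we prove by elementary means the sharp bounds on the magnetic length of closed magnetic geodesics found by Benedetti and Kang in \cite{BK22}. We begin by recalling their setting. All objects are smooth and $S^1=\R/\Z$.

Let $(M,g)$ be a connected oriented closed Riemannian surface with area form $\mu$, and let $f:M\to\R$ be a function. An \textbf{$f$-magnetic geodesic} is a unit-speed curve $c$ with geodesic curvature $-f\circ c$. The lifts $(c,\dot c)$ of these curves are the orbits of a vector field $X_f$ on the unit tangent bundle $\fp_\infty:\ta^1M\to M$. We orient the fibres of $\fp_\infty$ clockwise and call $\fh_\infty$ their free-homotopy class. The closed unit-speed curves whose lift is in the class $\fh_\infty$ form the set $\Lambda(M;\fh_\infty)$.

\begin{dfn}
The function $f$ is \textbf{Zoll} if the orbits of $X_f$ are the fibres of an oriented $S^1$-bundle with total space $\ta^1M$. It is \textbf{Zoll of class $\fh_\infty$} if, in addition, its prime closed magnetic geodesics belong to $\Lambda(M;\fh_\infty)$.
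\end{dfn}

Given $c\in\Lambda(M;\fh_\infty)$, choose a homotopy $\Gamma:[0,1]\times S^1\to\ta^1M$ from an oriented $\fp_\infty$-fibre to $(c,\dot c)$. The \textbf{magnetic length} of $c$ is
\[
\ell_f(c):=\mathrm{length}(c)+\int_{[0,1]\times S^1}(\fp_\infty\circ\Gamma)^*(f\mu).
\]
Let $\ell_{\min}(f)$ and $\ell_{\max}(f)$ be its infimum and supremum over the prime closed $f$-magnetic geodesics in $\Lambda(M;\fh_\infty)$. They are to be compared with the \textbf{average length}
\[
\bar\ell(f):=\frac{2\pi}{f_\avg+\sqrt{K_f}},\qquad\text{where}\quad f_\avg:=\frac{1}{\area(M)}\int_Mf\mu,\quad K_f:=f_\avg^2+\frac{2\pi\chi(M)}{\area(M)}.
\]

\begin{dfn}
The \textbf{magnetic systolic-diastolic inequality} for $f$ is the following assertion: $\bar\ell(f)$ is a real number,
\[
\ell_{\min}(f)\leq\bar\ell(f)\leq\ell_{\max}(f),
\]
and each of the two inequalities is an equality exactly when $f$ is Zoll of class $\fh_\infty$.
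\end{dfn}

The first result concerns perturbations of a Zoll function.

\begin{thm}\label{t:zoll}
Let $f_*:M\to\R$ be Zoll of class $\fh_\infty$. Then the magnetic systolic-diastolic inequality holds for every $f$ in a $C^1$-neighbourhood of $f_*$.
\end{thm}

The second concerns large functions. For $f>0$, we write $\langle f\rangle_k:=\Vert f\Vert_{C^k}/\min f\geq1$.

\begin{thm}\label{t:strong}
There is a constant $C_g>0$, depending only on $(M,g)$, such that the magnetic systolic-diastolic inequality holds for every $f:M\to(0,\infty)$ with $f_\avg>C_g\langle f\rangle_1^4$.
\end{thm}

\begin{rmk}
These statements contain the two main theorems of \cite{BK22}. There, the first is proved for a $C^2$-neighbourhood. The second is proved for $C_g$-strong functions, namely those with
\[
f_\avg>\big(\langle f\rangle_3^4+\langle f\rangle_2^6\big)e^{C_g\langle f\rangle_1^2},
\]
and the right-hand side is larger than $C_g\langle f\rangle_1^4$.
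\end{rmk}

The proof in \cite{BK22} rests on two companion papers. The first \cite{BK21} extends the contact systolic inequality of \cite{ABHS18} by means of global surfaces of section and generating functions. The second \cite{BK19} treats odd-symplectic forms and covers the torus. One also needs a classification of Zoll forms and, for large $f$, a Moser isotopy with $C^3$-estimates. The shortest later route known to us, and the closest to ours, is that of Abbondandolo and Benedetti \cite{AB23}. It was refined in \cite{ABE23} for contact forms that are $C^2$-close to a Zoll one, and extended by Sanjay \cite{San25} to odd-symplectic forms with non-zero real Euler class. It starts from Bottkol's normal form \cite{Bot80}, which is obtained by solving a non-linear equation in a function space. From this one derives a normal form for differential forms, and then a formula for the volume in terms of an action function $S$ on the space of fibres.

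From \cite{AB23} we keep the function $S$ and the idea of splitting off the invariant part of a primitive; averaging had been used in this subject already in \cite{APB14}. Our proof is shorter for three reasons.
\begin{itemize}
\item An approximate version of Bottkol's normal form is enough, and it is given by a formula: we send each point to the centre of mass of one turn of its projected orbit (Lemma \ref{l:centre}). This is the classical guiding centre of a charged particle. The return map behind it goes back to Seifert \cite{Sei50}, and centres of mass were used to conjugate nearby group actions in \cite{GK73}.
\item The error term in the volume need not be computed. It is quadratic in the drift of the centre, and a Glaeser-type inequality \cite{Gla63} absorbs it (Proposition \ref{p:main}). No derivative of the invariant volume form enters, so large functions need no separate preparation.
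\item The classification of Zoll forms is replaced by a homotopy (Lemma \ref{l:aspherical}).
\end{itemize}
No result of the papers just mentioned is used below. We rely only on calculus, the structure equations of $\ta^1M$, and textbook algebraic topology.

\section{Preliminaries}

\subsection{The magnetic flow}

Let $X_0$ be the geodesic vector field on $\ta^1M$, and let $V$ generate the clockwise rotation of the fibres with period one. Let $\alpha$ be the canonical contact form, whose Reeb vector field is $X_0$, and let $\eta_\infty$ be the Levi-Civita connection form. If $K$ is the Gaussian curvature, the structure equations give
\[
\alpha(V)=0,\qquad\eta_\infty(V)=1,\qquad\di\eta_\infty=\tfrac1{2\pi}\fp_\infty^*(K\mu),\qquad\alpha\wedge\di\alpha=2\pi\,\eta_\infty\wedge\fp_\infty^*\mu.
\]
We orient $\ta^1M$ by $\alpha\wedge\di\alpha$. Here and below, functions on the base of a bundle are also regarded as functions on the total space. We have
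\begin{equation}\label{e:Omegaf}
X_f=X_0+\tfrac{f}{2\pi}V,\qquad\Omega_f:=\iota_{X_f}(\alpha\wedge\di\alpha)=\di\alpha+\fp_\infty^*(f\mu).
\end{equation}
The magnetic length extends to every loop $\gamma$ in $\ta^1M$ of class $\fh_\infty$ by
\begin{equation}\label{e:length}
\ell_f(\gamma):=\int_\gamma\alpha+\int_{[0,1]\times S^1}(\fp_\infty\circ\Gamma)^*(f\mu)=\int_{[0,1]\times S^1}\Gamma^*\Omega_f,
\end{equation}
where $\Gamma$ is a homotopy from an oriented $\fp_\infty$-fibre to $\gamma$. The choice of $\Gamma$ is irrelevant. For $M\neq S^2$ this holds because $\pi_2(M)=0$, and for $M=S^2$ it follows from \eqref{e:sphere} below.

\subsection{Vector fields close to a circle action}

In this subsection and the next, $\Sigma$ is a connected oriented closed three-manifold with a free $S^1$-action $\theta_t$. We denote the generator by $R$ and the quotient map by $\fp:\Sigma\to B$. We fix a metric and a positive volume form $\nu$ on $\Sigma$, a connection form $\eta$, and an embedding $B\subset\R^N$. The surface $B$ carries the induced metric, and is oriented so that its area form $\mu_B$ satisfies $\eta\wedge\fp^*\mu_B>0$. We write
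\[
\di\eta=\fp^*\kappa,\qquad e:=\int_B\kappa.
\]
The integer $e$ is minus the Euler number of $\fp$ and does not depend on $\eta$. The symbol $O(a)$ stands for a quantity of norm at most $Ca$, where $C$ depends only on the data just fixed. When $a$ is a function, the bound is pointwise.

The following lemma says that, in suitable coordinates, a vector field close to $R$ has almost constant drift along each fibre. It is essential that the error is small \emph{relative to the drift}.

\begin{lem}\label{l:centre}
Let $\varepsilon>0$ be small enough, and let $X$ be a vector field on $\Sigma$ with $\Vert X-R\Vert_{C^1}\leq\varepsilon$. There are a diffeomorphism $\Psi$ of $\Sigma$ and a vector field $Z:B\to\ta B\subset B\times\R^N$ such that
\[
\dist_{C^1}(\Psi,\id)=O(\varepsilon),\qquad\Vert Z\Vert_{C^1}=O(\varepsilon),\qquad\di\fp(\Psi_*X)=Z\circ\fp+O\big(\varepsilon|Z\circ\fp|\big).
\]
\end{lem}

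\begin{proof}
For $x\in\Sigma$ and $b\in B$ near $\fp(x)$, let $G(x,b)\in\fp^{-1}(b)$ be the parallel transport of $x$ along the short geodesic to $b$. For $\fp(y)$ near $\fp(x)$, define the phase $\vartheta(x,y)\in S^1$ by
\[
y=\theta_{\vartheta(x,y)}\big(G(x,\fp(y))\big).
\]
Then $G(x,\fp(x))=x$, $\vartheta(x,x)=0$ and $\vartheta(x,\theta_t(y))=\vartheta(x,y)+t$.

\smallskip
\noindent\textit{Step 1: The return map.} Let $\phi_t$ be the flow of $X$. By Gronwall's Lemma, $\phi$ and $\theta$ are at $C^1$-distance $O(\varepsilon)$ as maps on $[0,2]\times\Sigma$. Hence, $\vartheta(x,\phi_t(x))-t$ and $\fp(\phi_t(x))-\fp(x)$ have $C^1$-norm $O(\varepsilon)$ there. By the implicit function theorem, the equation $\vartheta(x,\phi_{\tau(x)}(x))=0$ has a smooth solution $\tau$ with $\Vert\tau-1\Vert_{C^1}=O(\varepsilon)$. We set
\[
\Phi(x):=\phi_{\tau(x)}(x),\qquad v:=\fp\circ\Phi-\fp:\Sigma\to\R^N,
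\]
so that $\Vert v\Vert_{C^1}=O(\varepsilon)$. Since $\Phi(x)=G(x,\fp(x)+v(x))$, we have
\begin{equation}\label{e:dist}
\dist(x,\Phi(x))=O(|v(x)|).
\end{equation}
We differentiate $\vartheta(x,\Phi(x))=0$ along $X$, using $\di\Phi(X)=(1+X\tau)\,X\circ\Phi$, and get
\[
\di\vartheta(X,X\circ\Phi)+(X\tau)\,\di\vartheta(0,X\circ\Phi)=0.
\]
The function $(x,y)\mapsto\di\vartheta(X(x),X(y))$ vanishes on the diagonal and has $C^1$-norm $O(1)$ near it. Thus, the first term is $O(|v|)$ by \eqref{e:dist}. As $\di\vartheta(0,X\circ\Phi)=1+O(\varepsilon)$, we obtain
\begin{equation}\label{e:Xtau}
X\tau=O(|v|).
\end{equation}
The map $u:=\di\fp(X)=\di\fp(X-R):\Sigma\to\R^N$ has $C^1$-norm $O(\varepsilon)$. Therefore, \eqref{e:dist} and \eqref{e:Xtau} yield
\begin{equation}\label{e:Xv}
Xv=(u\circ\Phi-u)+(X\tau)\,u\circ\Phi=O(\varepsilon|v|).
\end{equation}

\smallskip
\noindent\textit{Step 2: The centre of one turn.} Define $m:\Sigma\to\R^N$ by
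\[
m(x):=\frac1{\tau(x)}\int_0^{\tau(x)}\fp(\phi_t(x))\,\di t.
\]
Then $\Vert m-\fp\Vert_{C^1}=O(\varepsilon)$. Differentiating $\tau m$ along $X$ gives
\[
\tau\,Xm=v+(X\tau)(\fp\circ\Phi-m),
\]
whence $Xm=v+O(\varepsilon|v|)$. Let $\Pi$ be the nearest-point projection onto $B$, and put $\fq:=\Pi\circ m$. The map $\Pi$ fixes $\fp(x)$ and $\fp(x)+v(x)$, so that
\[
v=\int_0^1\di_{\fp+sv}\Pi\cdot v\,\di s=\di_m\Pi\cdot v+O(\varepsilon|v|).
\]
It follows that
\begin{equation}\label{e:Xq}
X\fq=v+O(\varepsilon|v|).
\end{equation}
The map $\Psi(x):=G(x,\fq(x))$ is at $C^1$-distance $O(\varepsilon)$ from the identity. It is therefore a diffeomorphism, and it satisfies $\fp\circ\Psi=\fq$.

\smallskip
\noindent\textit{Step 3: The drift along a fibre.} Put $Y:=\Psi_*X$ and $w:=v\circ\Psi^{-1}$. Then $\eta(Y)=1+O(\varepsilon)$ and $\Vert w\Vert_{C^1}=O(\varepsilon)$, while \eqref{e:Xv} and \eqref{e:Xq} become
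\[
Yw=O(\varepsilon|w|),\qquad\di\fp(Y)=w+O(\varepsilon|w|).
\]
By the second relation, the horizontal vector $Y-\eta(Y)R$ is $O(|w|)$, so the derivative of $w$ along it is $O(\varepsilon|w|)$. The first relation then gives $Rw=O(\varepsilon|w|)$, and Gronwall's Lemma implies
\[
w\circ\theta_t=w+O(\varepsilon|w|)=\di\fp(Y)+O(\varepsilon|w|),\qquad\forall\,t\in[0,1].
\]
Let $Z(b)$ be the orthogonal projection to $\ta_bB$ of the mean of $w$ over $\fp^{-1}(b)$. Then we have $\Vert Z\Vert_{C^1}=O(\varepsilon)$. As $\di\fp(Y)$ is tangent to $B$, the last display shows that $Z\circ\fp=\di\fp(Y)+O(\varepsilon|w|)$. In particular, $|w|\leq2|Z\circ\fp|$, and the lemma follows.
\end{proof}

\subsection{A systolic-diastolic inequality for volume-preserving flows}

Let $\fq:\Sigma\to B$ be the quotient map of a free $S^1$-action, with $e$ defined as above. To a decomposition $\Omega=\fq^*\omega+\di\lambda$ of a closed two-form, we attach the \textbf{action} $S:B\to\R$, the \textbf{volume} and the \textbf{Zoll polynomial}
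\[
S(b):=\int_{\fq^{-1}(b)}\lambda,\qquad\Vol:=\int_\Sigma\lambda\wedge(\Omega+\fq^*\omega),\qquad P(A):=eA^2+2A\int_B\omega.
\]
The last two are twice the corresponding objects of \cite{BK19}. If $\Psi$ is a diffeomorphism homotopic to the identity, then $\fq=\fp\circ\Psi$ is the quotient map of the action $\Psi^{-1}\circ\theta_t\circ\Psi$. It has the same number $e$ as $\fp$, and its fibres are in the same free-homotopy class.

\begin{prp}\label{p:main}
There is $\varepsilon_0>0$, depending only on $R$ and $\nu$, with the following property. Let $X$ be a vector field and $\rho$ a positive function on $\Sigma$ such that $\Omega:=\rho\,\iota_X\nu$ is closed and
\[
\Big(\frac{\max\rho}{\min\rho}\Big)^2\Vert X-R\Vert_{C^1}\leq\varepsilon_0.
\]
Then there is a diffeomorphism $\Psi$ homotopic to the identity such that, for $\fq:=\fp\circ\Psi$ and every decomposition $\Omega=\fq^*\omega+\di\lambda$, the following statements hold.
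\begin{enumerate}[(a)]
\item The oriented $\fq$-fibres over the critical points of $S$ are orbits of $X$.
\item There is $A\in[\min S,\max S]$ with $P(A)=\Vol$ and $P'(A)>0$. Unless $S$ is constant, $\min S<A<\max S$.
\end{enumerate}
\end{prp}

\begin{proof}
Set $r:=\max\rho/\min\rho$ and $\varepsilon:=\varepsilon_0/r^2$, and take $\Psi$ and $Z$ from Lemma \ref{l:centre}. We will shrink $\varepsilon_0$ finitely many times, which does not affect the constants in $O(\cdot)$. We push all objects forward by $\Psi$, so that $\fq$ becomes $\fp$ and $X$ becomes $Y=\Psi_*X$. The claims are unchanged if $\Omega$, $\omega$ and $\lambda$ are multiplied by the same positive constant. As the Jacobian of $\Psi$ is $1+O(\varepsilon)$, we may thus assume, with a new function $\rho$, that
\[
\Omega=\rho\,\iota_Y(\eta\wedge\fp^*\mu_B),\qquad1\leq\rho=O(r),\qquad\eta(Y)\geq\tfrac34,\qquad|\di\fp(Y)-Z|\leq\tfrac12|Z|.
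\]
A bar will denote the average $\bar\xi:=\int_0^1\theta_t^*\xi\,\di t$ of a form $\xi$.

\smallskip
\noindent\textit{Step 1: The action.} The one-form $\sigma:=\iota_R\Omega$ can be written in two ways:
\[
\sigma=-\rho\,\iota_Y\fp^*\mu_B=\mathcal L_R\lambda-\di(\lambda(R)).
\]
Averaging, we see that $\bar\sigma=-\fp^*\di S$ and that $\di_bS$ is the contraction of $\mu_B$ with the mean of $\rho\,\di\fp(Y)$ over $\fp^{-1}(b)$. This mean lies within $\frac12\bar\rho|Z|$ of $\bar\rho Z$. Hence,
\begin{equation}\label{e:dS}
|\di S|\geq\tfrac12|Z|,\qquad\sigma=O(r|Z|),\qquad\di S=O(r|Z|).
\end{equation}
At a critical point of $S$ we get $Z=0$, so that $\di\fp(Y)$ vanishes along the whole fibre. Since $\eta(Y)>0$, this proves (a).

\smallskip
\noindent\textit{Step 2: The volume.} An integration by parts in $t$ gives
\[
\lambda-\bar\lambda=\int_0^1(t-\tfrac12)\,\theta_t^*\mathcal L_R\lambda\,\di t=\beta+(\text{exact form}),\qquad\beta:=\int_0^1(t-\tfrac12)\,\theta_t^*\sigma\,\di t.
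\]
We have $\bar\beta=0$, $\beta(R)=0$ and $\di\beta=\Omega-\bar\Omega$. Therefore,
\[
\beta\wedge\di\beta=\eta\wedge\iota_R(\beta\wedge\di\beta)=-\eta\wedge\beta\wedge(\sigma-\bar\sigma).
\]
Both $\beta$ and $\sigma-\bar\sigma$ are $O(r|Z|)$ by \eqref{e:dS}, so that
\begin{equation}\label{e:E}
E:=\int_\Sigma\beta\wedge\di\beta=O\Big(r^2\int_B|Z|^2\mu_B\Big).
\end{equation}
Adding an exact form to $\lambda$ does not change $\Vol$, and the product of an invariant form with a form of zero average has zero integral. Moreover, $\bar\lambda=S\eta+\fp^*\zeta$ for some one-form $\zeta$ on $B$. Using $\int_B\zeta\wedge\di S=\int_BS\,\di\zeta$, we find
\[
\Vol=\int_\Sigma\bar\lambda\wedge(2\fp^*\omega+\di\bar\lambda)+E=\int_B\big(2S(\omega+\di\zeta)+S^2\kappa\big)+E.
\]
For a number or a function $a$, put $\omega_a:=\omega+\di\zeta+a\kappa$. Then, for all $A\in\R$,
\begin{equation}\label{e:VolP}
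\Vol-P(A)=\int_B(S-A)(\omega_S+\omega_A)+E,\qquad P'(A)=2\int_B\omega_A.
\end{equation}

\smallskip
\noindent\textit{Step 3: Absorbing the error.} We have $\eta\wedge\bar\Omega=\eta\wedge\fp^*\omega_S$ and $\eta\wedge\Omega=\rho\,\eta(Y)\,\eta\wedge\fp^*\mu_B$. Averaging the second identity, we get $\omega_S\geq\frac34\mu_B$. By \eqref{e:dS}, $\max S-\min S=O(r\varepsilon)=O(\varepsilon_0)$. Thus, for $\varepsilon_0$ small,
\[
\omega_A\geq\tfrac12\mu_B,\qquad\forall\,A\in[\min S,\max S].
\]
In particular, $P'>0$ on this interval. Now let $A$ be one of its endpoints. The function $\frac12|Z|$ is a lower bound for $|\di S|$ and has Lipschitz constant $O(\varepsilon)$. Lemma \ref{l:gradient} yields $|Z|^2=O(\varepsilon|S-A|)$. Since $r^2\varepsilon=\varepsilon_0$, we deduce from \eqref{e:E} that $|E|\leq\frac12\int_B|S-A|\mu_B$ for $\varepsilon_0$ small. Substituting in \eqref{e:VolP}, we arrive at
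\[
P(\min S)+\frac12\int_B(S-\min S)\mu_B\ \leq\ \Vol\ \leq\ P(\max S)-\frac12\int_B(\max S-S)\mu_B.
\]
Statement (b) follows from the intermediate value theorem.
\end{proof}

\subsection{Volume and action of the magnetic form}

Let $\fq:\ta^1M\to B$ be the quotient map of any free $S^1$-action with orbits in the class $\fh_\infty$. For a function $f:M\to\R$, we abbreviate
\[
F:=\int_Mf\mu,\qquad L:B\to\R,\quad L(b):=\ell_f(\fq^{-1}(b)).
\]
A decomposition $\fp_\infty^*(f\mu)=\fq^*\omega+\di\lambda'$ gives a decomposition of $\Omega_f$ with $\lambda=\alpha+\lambda'$. By Stokes' Theorem, the mixed terms in its volume add up to $2\int\alpha\wedge\fp_\infty^*(f\mu)$, which is zero because $V$ annihilates the integrand. Hence,
\begin{equation}\label{e:volmag}
\Vol=2\pi\,\area(M)+\int_{\ta^1M}\lambda'\wedge\big(\fp_\infty^*(f\mu)+\fq^*\omega\big).
\end{equation}

\subsubsection*{Case $M=S^2$}

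Here we use the same primitive as \cite{BK22}.

\begin{lem}\label{l:sphere}
If $M=S^2$, then $|e|=2$, and $\Omega_f$ has a decomposition with
\[
S=L+\tfrac12F,\qquad\Vol=2\pi\,\area(M)+\tfrac12F^2,\qquad P(A)=eA^2.
\]
\end{lem}

\begin{proof}
By the Gysin sequence of $\fq$, the group $H^2(\ta^1S^2;\Z)\cong\Z/2\Z$ contains $\Z/e\Z$ with free quotient. Thus, $|e|=2$. By the Gauss--Bonnet Theorem, there is a one-form $\zeta$ on $M$ with $\di\zeta=(f-\frac F{4\pi}K)\mu$. We take $\omega:=0$ and $\lambda':=\frac12F\eta_\infty+\fp_\infty^*\zeta$. The integral in \eqref{e:volmag} equals $\frac12F^2$. For $\gamma$ and $\Gamma$ as in \eqref{e:length}, Stokes' Theorem gives
\begin{equation}\label{e:sphere}
\int_\gamma\lambda=\int_{[0,1]\times S^1}\Gamma^*\Omega_f+\tfrac12F,
\end{equation}
which yields the formula for $S$.
\end{proof}

\subsubsection*{Case $M\neq S^2$}

Here the volume is computed as in the usual proof of the homotopy invariance of Whitehead's integral formula for the Hopf invariant \cite{Whi47}.

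\begin{lem}\label{l:aspherical}
If $M\neq S^2$, then $\Omega_f$ has a decomposition with
\[
S=L,\qquad\Vol=2\pi\,\area(M),\qquad P(A)=\chi(M)A^2+2FA.
\]
\end{lem}

\begin{proof}
The map $\fp_\infty$ sends the $\fq$-fibres to contractible loops, so the homomorphism it induces on fundamental groups factors through $\pi_1(B)$. Since $M$ is aspherical, there are a map $h:B\to M$ and a homotopy $H_s$ from $H_0=h\circ\fq$ to $H_1=\fp_\infty$. We lift it to maps $\Theta_s:\ta^1M\to\ta^1M$ with $\fp_\infty\circ\Theta_s=H_s$ and $\Theta_1=\id$. The map $\Theta_0$ sends each $\fq$-fibre to a loop of class $\fh_\infty$ inside a $\fp_\infty$-fibre. This loop has degree one in the fibre, because the fibre is central and of infinite order in $\pi_1(\ta^1M)$. Thus, $\Theta_0^*\eta_\infty$ has integral one over each $\fq$-fibre. As $\Theta_0$ is homotopic to the identity,
\[
\int_Bh^*\mu=\int_{\ta^1M}\Theta_0^*(\eta_\infty\wedge\fp_\infty^*\mu)=\int_M\mu,
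\]
and $h$ has degree one. The average of $\Theta_0^*\eta_\infty$ is a connection form for $\fq$ with curvature $\frac1{2\pi}h^*(K\mu)$. Hence, $e=\chi(M)$, and $\omega:=h^*(f\mu)$ gives the stated polynomial $P$.

On $[0,1]\times\ta^1M$, we write $H^*(f\mu)=\Xi_s+\di s\wedge\xi_s$, where $\Xi_s=H_s^*(f\mu)$. This form is closed, and its square is zero since $M$ is a surface. In other words, $\partial_s\Xi_s=\di\xi_s$ and $\xi_s\wedge\Xi_s=0$. Setting $\lambda_s:=\int_0^s\xi_{s'}\,\di s'$, we get $\Xi_s=\fq^*\omega+\di\lambda_s$ and, by Stokes' Theorem,
\[
\frac{\di}{\di s}\int_{\ta^1M}\lambda_s\wedge(\Xi_s+\fq^*\omega)=2\int_{\ta^1M}\xi_s\wedge\Xi_s=0.
\]
We take $\lambda':=\lambda_1$, so that the integral in \eqref{e:volmag} vanishes.

Finally, let $\gamma$ parametrise a $\fq$-fibre, and set $\Gamma(s,t):=\Theta_s(\gamma(t))$. Up to a homotopy inside a $\fp_\infty$-fibre, which contributes nothing to \eqref{e:length}, the cylinder $\Gamma$ joins an oriented $\fp_\infty$-fibre to $\gamma$. Since $\int_\gamma\lambda'=\int(\fp_\infty\circ\Gamma)^*(f\mu)$, we conclude that $S=L$.
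\end{proof}

\section{The proof of the main theorems}

\subsection{A criterion for the inequality}

Both theorems are instances of the next statement.

\begin{prp}\label{p:criterion}
Let $R$ generate a free $S^1$-action on $\ta^1M$ with orbits in the class $\fh_\infty$, and let $\varepsilon_0$ be given by Proposition \ref{p:main} for $R$ and $\nu=\alpha\wedge\di\alpha$. The magnetic systolic-diastolic inequality holds for $f$ whenever there is a positive function $\rho$ on $\ta^1M$ with
\begin{equation}\label{e:criterion}
\Big(\frac{\max\rho}{\min\rho}\Big)^2\big\Vert\rho^{-1}X_f-R\big\Vert_{C^1}\leq\varepsilon_0.
\end{equation}
\end{prp}

\begin{proof}
By \eqref{e:Omegaf}, Proposition \ref{p:main} applies to $X=\rho^{-1}X_f$ and $\Omega=\Omega_f$. It gives a bundle $\fq$ with fibres in the class $\fh_\infty$. We decompose $\Omega_f$ as in Lemma \ref{l:sphere} or Lemma \ref{l:aspherical}, and take the number $A$ from part (b). If $M\neq S^2$, we set $a:=A$. If $M=S^2$, we set $a:=A-\frac12F$ and observe that $eA^2=\Vol>0$ forces $e=2$. In both cases, the relations $P(A)=\Vol$ and $P'(A)>0$ read
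\[
\chi(M)a^2+2Fa=2\pi\,\area(M),\qquad\chi(M)a+F>0.
\]
The equation implies $(\chi(M)a+F)^2=\area(M)^2K_f$. Hence, $K_f>0$ and $\chi(M)a+F=\area(M)\sqrt{K_f}$. The equation now becomes $a(f_\avg+\sqrt{K_f})=2\pi$, so that $\bar\ell(f)$ is well defined and equal to $a$.

The functions $S$ and $L$ differ by the constant $A-a$. By part (a), the $\fq$-fibres over the extremal points of $L$ are embedded closed orbits of $X_f$, and thus lifts of prime closed magnetic geodesics in $\Lambda(M;\fh_\infty)$. Therefore,
\[
\ell_{\min}(f)\leq\min L\leq\bar\ell(f)\leq\max L\leq\ell_{\max}(f).
\]

If $\bar\ell(f)$ equals $\ell_{\min}(f)$ or $\ell_{\max}(f)$, then $S$ is constant by part (b). By part (a), all $\fq$-fibres are then orbits, and $f$ is Zoll of class $\fh_\infty$. Conversely, let $f$ be Zoll of class $\fh_\infty$. Any two of its prime orbits are joined by a cylinder made of orbits, and $\Omega_f$ vanishes on such a cylinder. By \eqref{e:length}, $\ell_{\min}(f)=\ell_{\max}(f)$, and both equalities hold.
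\end{proof}

\subsection{The inequality near a Zoll function}

\subsubsection*{Proof of Theorem \ref{t:zoll}}

Let $T(x)$ be the minimal period of the $X_{f_*}$-orbit through $x$. The function $T$ is smooth, since the orbits are the fibres of a smooth bundle. The vector field $R:=TX_{f_*}$ generates a free $S^1$-action with orbits in the class $\fh_\infty$. We take $\rho:=1/T$, which does not depend on $f$. Then
\[
\rho^{-1}X_f-R=\tfrac1{2\pi}(f-f_*)\,TV,
\]
and \eqref{e:criterion} holds as soon as $\Vert f-f_*\Vert_{C^1}$ is small enough.\qed

\subsection{The inequality for large functions}

\subsubsection*{Proof of Theorem \ref{t:strong}}

We take $R:=V$ and $\rho:=f/2\pi$, so that $\varepsilon_0$ depends only on $g$ and $\rho^{-1}X_f-R=\frac{2\pi}fX_0$. From $f_\avg\leq\max f\leq\langle f\rangle_1\min f$, we get
\[
\frac{\max\rho}{\min\rho}\leq\langle f\rangle_1,\qquad\Big\Vert\frac1f\Big\Vert_{C^1}\leq\frac{\Vert f\Vert_{C^1}}{(\min f)^2}\leq\frac{\langle f\rangle_1^2}{f_\avg}.
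\]
Hence, the left-hand side of \eqref{e:criterion} is at most $C\langle f\rangle_1^4/f_\avg$, where $C$ depends only on $g$. The theorem follows with $C_g:=C/\varepsilon_0$.\qed

\appendix

\section{An estimate on the gradient of a function}

The lemma below is a variant of Glaeser's inequality \cite{Gla63} that involves no second derivatives. Its proof uses Ekeland's penalisation by the distance \cite{Eke74}.

\begin{lem}\label{l:gradient}
Let $S$ be a smooth function on a connected closed Riemannian manifold $B$. Let $\delta:B\to[0,\infty)$ be Lipschitz with constant $k>0$, and suppose that $\delta\leq|\di S|$. Then
\[
\delta^2\leq4k\,(S-\min S),\qquad\delta^2\leq4k\,(\max S-S).
\]
\end{lem}

\begin{proof}
Fix $b\in B$, and let $b'$ minimise $S+\frac12\delta(b)\,\dist(b,\cdot)$. By the triangle inequality, we have $S\geq S(b')-\frac12\delta(b)\,\dist(b',\cdot)$. Hence, $\delta(b')\leq|\di_{b'}S|\leq\frac12\delta(b)$, and so $\dist(b,b')\geq\delta(b)/(2k)$. Comparing the values of the minimised function at $b$ and $b'$, we obtain
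\[
S(b)\geq S(b')+\tfrac12\delta(b)\,\dist(b,b')\geq\min S+\frac{\delta(b)^2}{4k}.
\]
The second inequality is the first one for $-S$.
\end{proof}

\end{document}
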